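\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}

\title{Lanes and gridlock in the side-stepping particle system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that side-stepping turns a disordered counterflow into lanes. We study the stochastic lattice model of Burger, Hittmeir, Ranetbauer and Wolfram, with size exclusion and without a mean-field closure, in a periodic corridor of length $L$ with $W$ rows. Pedestrians are placed at random with a small density $\e$. They leave their row only to avoid someone, and they prefer to step to the right. If $\e^{-1-\delta}\le L\le\e^{-(2W-1)+\delta}$, then with high probability the crowd separates into exactly two lanes within time $\e^{-1-o(1)}$ and stays separated forever. This holds for all but finitely many ratios of the group sizes, and the density profile of the lanes is explicit. The exponent $2W-1$ is sharp: if $L\gg\e^{-(2W-1)}$, the crowd ends in a gridlock. Without a preferred side there is no segregation on this time scale, but in shorter corridors lanes form spontaneously at a later time.
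\end{abstract}

\maketitle

\section{Introduction}

Two crowds that walk through a corridor in opposite directions tend to sort themselves into lanes. The same pattern occurs in oppositely driven colloids, and reproducing it is a standard test for pedestrian models. On the microscopic level lanes have been observed in simulations of force based models (cf.\ \cite{HM}, \cite{DHL}, \cite{KGW}) and of cellular automata (cf.\ \cite{BKSZ}, \cite{NS}, \cite{CM}). Lattice models also show a competing outcome, in which the two groups block each other (cf.\ \cite{SHZ}, \cite{MIN}). Simulations indicate that such a gridlock becomes more likely as the corridor gets longer \cite{BKSZ}, \cite{NS}. Ohta \cite{Oh} constructed both kinds of steady states for a lattice gas and estimated its phase diagram by a mean-field argument.

On the macroscopic level, Burger, Hittmeir, Ranetbauer and Wolfram \cite{BHRW} proposed side-stepping as a minimal mechanism for lane formation. They formally derived a cross-diffusion system from a lattice model and proved that it has global weak solutions. They also showed that, for equal masses and a preferred side, stationary solutions which are constant along the corridor are weak lanes, and they postulated strong lanes for vanishing lateral diffusion. That lanes emerge from mixed data was supported by numerical experiments. Crossing flows were treated in \cite{HRSW}. The kinetic theory of Bacik, Bacik and Rogers \cite{BBR} explains the onset of lanes at low density as a linear instability of an averaged equation.

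Rigorous results on self-organization in particle models of traffic are scarce. For the Biham--Middleton--Levine model on an $n\times n$ torus, jamming is known at high density \cite{AHM} and free flow for fewer than $n/2$ cars \cite{AB}. Invariant measures of multilane exclusion processes with one species are studied in \cite{ABBS}. To our knowledge, the emergence of lanes from a random state has not been proved for any particle model of counterflow with size exclusion.

In this paper we prove it for the lattice model of \cite{BHRW}, and we find the scale at which lanes give way to gridlock. The width $W$ is arbitrary but fixed, the density $\e$ tends to zero, and there is no lateral diffusion. Theorem \ref{t:main} shows that the critical length of the corridor is
\[
L=\e^{-(2W-1)+o(1)}.
\]
Equivalently, the critical number of pedestrians is $L^{1-1/(2W-1)+o(1)}$. Below this threshold the crowd forms exactly two lanes, without a single pedestrian on the wrong side, before anyone has completed a lap. Above it the flow stops. The lane profile still appears transiently in corridors of any larger length and under weak lateral diffusion (Corollary \ref{c:long}). Theorem \ref{t:sym} shows that the preferred side is necessary for this fast sorting, but not for lanes as such.

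The main difficulty is that the process is irreversible and has absorbing jams, so there is no useful invariant measure to compare with. The proof has three ingredients. A heat kernel bound for small groups, which survives their collisions, gives the probability of a dense cluster with the right exponent. A family of linear conservation laws for binary collisions leaves only one segregated profile. Finally, the pedestrians on the wrong side behave like a subcritical branching process, which turns approximate lanes into perfect ones. We use Nash's method \cite{Na}, the zero-range description of gaps \cite{Sp} and exponential martingales \cite{Fr}. The crossing argument in Section \ref{s:cells} is a particle analogue of compensated compactness \cite{Ta}. We make no claim about the long-time behavior of the PDE system of \cite{BHRW}. For at most $W-2$ ratios of the group sizes we obtain the profile but not perfect separation.

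Section \ref{s:model} introduces the model and computes the lane profile. Section \ref{s:basic} contains the a priori estimates and a Lyapunov functional. The main result is stated and proved in Section \ref{s:main}, and Section \ref{s:sym} treats side-stepping without a preferred side.

\section{Mathematical modelling}\label{s:model}

\subsection{The microscopic model}
The corridor is $(\Z/L\Z)\times\{1,\dots,W\}$ with $W\ge2$. A site $(i,j)$ lies in column $i$ and row $j$ and holds at most one pedestrian. Red pedestrians walk to the right and blue ones to the left. Let $r_{i,j},b_{i,j}\in\{0,1\}$ be the occupation numbers and $\rho=r+b$. A red pedestrian jumps with the rates of \cite{BHRW},
\begin{equation}\label{rates}
\begin{aligned}
\T_r^{(i,j)\to(i+1,j)}&=(1-\rho_{i+1,j})(1+\alpha\,r_{i+2,j}),\\
\T_r^{(i,j)\to(i,j-1)}&=(1-\rho_{i,j-1})(\gamma_0+\gamma_1b_{i+1,j}),\\
\T_r^{(i,j)\to(i,j+1)}&=(1-\rho_{i,j+1})(\gamma_0+\gamma_2b_{i+1,j}).
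\end{aligned}
\end{equation}
The blue rates are obtained by exchanging the colors and rotating the corridor by $\pi$. Thus $\gamma_1$ belongs to a red step down and to a blue step up. Jumps through the walls are suppressed. The parameter $\alpha\ge0$ models cohesion and $\gamma_0\geq0$ lateral diffusion. We work with the continuous-time Markov chain defined by \eqref{rates}; the master equation in \cite{BHRW} is a mean-field closure of it. Except in Corollary \ref{c:long} we take $\gamma_0=0$.

Initially each site is independently red with probability $\theta\e$, blue with probability $(1-\theta)\e$, and empty otherwise. The parameters $W,\alpha,\gamma_1,\gamma_2$ and $\theta\in(0,1)$ are fixed. \emph{With high probability} (w.h.p.) means with probability tending to one as $\e\to0$.

We construct the process by giving each pedestrian four Poisson clocks with rates $1,\alpha,\gamma_1,\gamma_2$, one for each term in \eqref{rates}. A ring proposes the corresponding move, which is made if its conditions are met. Put $\Gamma=1+\alpha+\gamma_1+\gamma_2$. The column of pedestrian $a$, lifted to $\Z$, is $x_a(t)$. We set $v_a=1$ if $a$ is red and $v_a=-1$ if $a$ is blue.

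A red at $(i,j)$ and a blue at $(i+1,j)$ form a \emph{facing pair}. Only members of facing pairs can side-step. The pair is \emph{obstructed} if column $i$ or $i+1$ contains a third pedestrian. The \emph{facing time} of a collection of pairs is the sum of the times for which they face. The \emph{obstructed time} is defined in the same way.

\subsection{Stationary states}
\begin{definition}
A configuration consists of \emph{lanes} if no row contains both colors. It consists of \emph{two lanes} if all reds lie in lower rows than all blues. It is a \emph{gridlock} if a column full of reds is directly followed by a column full of blues.
\end{definition}

Two lanes are the lattice version of the strong lanes of \cite{BHRW}. All three properties persist forever. In lanes no facing pair can form, and each row evolves as a one-species exclusion process. In a gridlock the two full columns never move, so everybody makes only finitely many further forward steps.

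Let $Z(t)=(R_1,\dots,R_W,B_1,\dots,B_W)$ count the reds and blues in each row. We write vectors in $\R^{2W}$ as $z=(r,b)$ and denote the unit vectors by $\mathbf r_j,\mathbf b_j$. An unobstructed facing pair in row $j$ contributes the drift
\begin{align*}
e_j={}&1_{\{j>1\}}\big[\gamma_1(\mathbf r_{j-1}-\mathbf r_j)+\gamma_2(\mathbf b_{j-1}-\mathbf b_j)\big]\\
&+1_{\{j<W\}}\big[\gamma_2(\mathbf r_{j+1}-\mathbf r_j)+\gamma_1(\mathbf b_{j+1}-\mathbf b_j)\big]
\end{align*}
to $Z$. Let $z^0$ be the uniform state $r_j=\theta$, $b_j=1-\theta$, and define the closed cone
\[
\mathcal C=\Big\{z^0+\sum_jc_je_j:\ c_1,\dots,c_W\ge0\Big\}.
\]
For $\gamma_1>\gamma_2\ge0$ we put $\kappa=\gamma_2/\gamma_1$ and
\[
y_*=\frac{W+1}2+\Big(W+\frac{1+\kappa}{1-\kappa}\Big)\Big(\theta-\frac12\Big),\qquad
j_*=\min\big\{\max\{\lceil y_*\rceil-1,1\},W-1\big\}.
\]
We call $\theta$ \emph{exceptional} if $y_*\in\{2,\dots,W-1\}$. For example, $\theta=\frac12$ is exceptional exactly when $W$ is odd.

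\begin{lemma}\label{l:profile}
Let $\gamma_1>\gamma_2\ge0$.
\begin{enumerate}
\item[(i)] There is exactly one nonnegative $z^*\in\mathcal C$ with $r^*_jb^*_j=0$ for all $j$. It satisfies $b_j^*=0$ for $j\le j_*$ and $r_j^*=0$ for $j>j_*$. With $0^0=1$,
\begin{equation}\label{profile}
\begin{aligned}
r_j^*&=1-\kappa^{j_*-j}\big(1-(1-\kappa)(y_*-j_*)\big),&&2\le j\le j_*,\\
b_j^*&=1-\kappa^{j-j_*-1}\big(1-(1-\kappa)(j_*+1-y_*)\big),&&j_*<j\le W-1.
\end{aligned}
\end{equation}
The entries $r_1^*,b_W^*$ are fixed by $\sum r_j^*=\theta W$ and $\sum b_j^*=(1-\theta)W$.
\item[(ii)] If $\theta$ is not exceptional, then $r^*_j+b^*_j>0$ for all $j$.
\item[(iii)] For each $\eta>0$ there is $\eta'>0$ such that $z\ge0$, $\operatorname{dist}(z,\mathcal C)\le\eta'$ and $\max_j\min\{r_j,b_j\}\le\eta'$ imply $|z-z^*|\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $e_j$ preserves the two masses and strictly decreases $\sum_ii(r_i-b_i)$. Hence the set of $c\ge0$ with $z^0+\sum c_je_j\ge0$ is compact. Maximize $\sum c_j$ over this set. Since $e_j$ has negative entries only at $r_j$ and $b_j$, a maximizer satisfies $r_jb_j=0$ for all $j$. This proves existence.

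For uniqueness consider the linear forms
\[
\Psi_j(z)=\sum_{i<j}(r_i-\kappa b_i)+\sum_{i\le j}(b_i-\kappa r_i),\qquad 1\le j\le W.
\]
Inserting the definitions gives $\Psi_j(z^0)=(1-\kappa)(\theta W+j-y_*)$ and $\Psi_j(e_i)=0$, with the two exceptions
\[
-\Psi_1(e_1)=\Psi_W(e_W)=\gamma_1(1-\kappa^2)>0.
\]
So $\Psi_2,\dots,\Psi_{W-1}$ are constant on $\mathcal C$, and there
\begin{equation}\label{psi}
\Psi_{j+1}-\Psi_j=r_j+b_{j+1}-\kappa(b_j+r_{j+1})\ge1-\kappa,\qquad 1\le j\le W-1,
\end{equation}
with equality for $2\le j\le W-2$.

Let $z\in\mathcal C$ be nonnegative with all $r_jb_j=0$. If $r_j=0$, then \eqref{psi} gives $b_{j+1}>0$ and hence $r_{j+1}=0$. Both masses are positive. Therefore there is $k\in\{1,\dots,W-1\}$ such that $r_j>0$ exactly for $j\le k$, and $b_j>0$ for $j\ge k+2$. The values of $\Psi_k$ and $\Psi_{k+1}$ give
\[
r_k=(1-\kappa)(y_*-k)\ \text{ if }k\ge2,\qquad b_{k+1}=(1-\kappa)(k+1-y_*)\ \text{ if }k\le W-2.
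\]
Now $r_k>0$ and $b_{k+1}\ge0$ force $k=j_*$, and the equalities in \eqref{psi} give \eqref{profile}. Only row $j_*+1$ can be empty, and this happens exactly for exceptional $\theta$. Part (iii) follows from (i) by compactness, since the masses are constant on $\mathcal C$.
\end{proof}

For example, $W=4$, $\theta=\frac12$ and $\gamma_2=0$ give $r^*=(\frac32,\frac12,0,0)$ and $b^*=(0,0,\frac12,\frac32)$.

\section{Basic properties}\label{s:basic}

In this section $\gamma_0=0$ and $\gamma_1>0$. We fix $\delta\in(0,1]$ and $0<\sigma<\delta/(10W)$, and we assume
\begin{equation}\label{length}
\e^{-1-\delta}\le L\le\e^{-(2W-1)+\delta}.
\end{equation}
We use the scales
\[
\ell=\log^2(1/\e),\qquad \Delta=\e^{-1/2-2\sigma},\qquad \tau=\e^{-1+\sigma},\qquad T=\e^{-1-\sigma}.
\]
They satisfy $\ell\ll\Delta\ll\tau\ll T\ll L$, and we omit their rounding to integers. We also fix an even integer $m\ge8W/\sigma$. The constants $C,c>0$ depend only on these fixed quantities and on the model parameters, and $\e$ is small. Probabilities of order $e^{-c\ell}$ remain negligible when summed over $\e^{-C}$ events.

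\subsection{Forward motion}
A \emph{cluster} is a set of $2W$ pedestrians within $4W^2$ consecutive columns. Only clusters can hold up a pedestrian for long.

\begin{lemma}\label{l:move}
Starting from a configuration without a cluster, any given pedestrian steps forward within one unit of time with probability at least $c$.
\end{lemma}

\begin{proof}
Link two pedestrians if their columns differ by at most $2W$. Let $J$ be the smallest interval of columns containing the component of the given pedestrian. Since there is no cluster, $J$ holds fewer than $2W$ pedestrians and $|J|\le4W^2$. The $2W$ columns on either side of $J$ are empty.

We describe a bounded sequence of admissible moves by which everybody leaves $J$. The $i$-th pedestrian to leave walks on at once to distance $2W+1-i\ge2$ from $J$, which clears the columns next to $J$ again. Suppose that $J$ is not yet empty and that nobody in $J$ can step forward. Then every nonempty row of $J$ contains a facing pair. So at most $W-1$ rows are nonempty, and some facing pair lies next to an empty row. If that row is below the pair, the red steps down. If it is above, the blue steps up. Both moves have rate $\gamma_1>0$, and afterwards the partner can step forward. Thus at least every second move is a forward step, and the procedure ends after at most $C$ moves.

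With probability at least $c$, the clocks of the pedestrians in $J$ ring in exactly this order within one unit of time. Nobody else enters the enlarged interval if each pedestrian at distance $d\ge1$ from it has fewer than $d$ rings. This independent event has probability at least $\prod_{d\ge1}\Prob(\mathrm{Poi}(\Gamma)<d)^{2W}>0$.
\end{proof}

We call a path \emph{regular up to time $t$} if the following holds for all time intervals $J\subset[0,t]$.
\begin{enumerate}
\item[(R1)] If $|J|\ge\ell$, every pedestrian steps forward during $J$.
\item[(R2)] The number of rings of each clock during $J$ differs from its mean by at most $\ell\sqrt{1+|J|}$.
\end{enumerate}
For a red $a$ and a blue $a'$ the difference $x_{a'}-x_a$ never increases. By (R1) it equals $1$ during a single time interval of length at most $\ell$, and the two can face only during this interval.

\subsection{Small groups}
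The next lemma says that a small group spreads like independent random walks, up to logarithmic factors.

\begin{lemma}\label{l:group}
Let $n\le m$ pedestrians move on $\Z\times\{1,\dots,W\}$, starting from any configuration.
\begin{enumerate}
\item[(i)] On paths regular up to time $t$ we have $|x_a(t)-x_a(0)-v_at|\le\ell^C\sqrt{1+t}$.
\item[(ii)] For $t\in\mathbb N$, distinct pedestrians $a_1,\dots,a_k$ and any columns $y_1,\dots,y_k$,
\[
\Prob\big(\text{regular up to time }t,\ x_{a_i}(t)=y_i\text{ for all }i\big)\le\ell^C(1+t)^{-k/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Remove from $[0,t]$ the at most $n^2$ intervals in which some red and blue have $x_{a'}-x_a=1$. They contribute at most $C\ell^2$ to any displacement. On each remaining interval nobody changes rows or is blocked by the other color.

We bound the error on such an interval, and on all its subintervals, by induction on the number of pedestrians of the same color ahead of $a$ in its row. If there are none, $a$ follows its clock of rate $1$ and (R2) applies. Otherwise let $a''$ be the nearest one. Before the first and after the last time at which $|x_{a''}-x_a|\le2$, the pedestrian $a$ follows its own clock. In between, the displacements of $a$ and $a''$ differ by at most $3$. So each induction step adds at most $C\ell\sqrt{1+t}$ to the error.

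(ii) Let $q_t$ be the transition kernel, on labelled configurations, of the \emph{free} dynamics in which the two colors ignore each other and nobody side-steps. It agrees with the true dynamics until a facing pair forms. Put $D=\ell^3$, and let $\mathcal N$ be the set of configurations in which some red and some blue are at most $D$ columns apart. We first show that
\begin{equation}\label{free}
q_t(\xi,\xi')\le C(1+t)^{-n/2},\qquad
\sum_{u=0}^\infty\sum_{\zeta\in\mathcal N}\big(q_u(\xi,\zeta)+q_u(\zeta,\xi)\big)\le CD.
\end{equation}

The kernel $q_t$ factorizes over rows and colors. Consider $p$ reds $x_1<\dots<x_p$ in one row, with gaps $g_i=x_{i+1}-x_i-1$ and $g_0=g_p=\infty$. The $i$-th one jumps at rate $\omega(g_i)$, where $\omega(0)=0$, $\omega(1)=1+\alpha$ and $\omega=1$ otherwise. Let $\pi(x)=(1+\alpha)^{\#\{i:\,g_i=0\}}$. Under $\pi$, the flow into $x$ caused by a jump of the $i$-th pedestrian is $\pi(x)\omega(g_{i-1})$. Summing over $i$ gives the flow out of $x$. So $\pi$ is invariant, and the time reversal is the mirror image of the process. Note that $1\le\pi\le C$.

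The Dirichlet form of this chain is comparable to the nearest neighbor form on $\{x_1<\dots<x_p\}$. After the substitution $x_i\mapsto x_i-i$, functions on this set extend to symmetric functions on $\Z^p$. Hence the Nash inequality $\|f\|_2^{2+4/p}\le C\|\nabla f\|_2^2\|f\|_1^{4/p}$ on $\Z^p$ holds for our form as well. The semigroup $P_t$ is a contraction on $L^1(\pi)$, and therefore
\[
\frac{\mathrm d}{\mathrm dt}\|P_tf\|_2^2\le-c\,\|P_tf\|_2^{2+4/p}\|f\|_1^{-4/p}.
\]
This gives $\|P_t\|_{1\to2}\le Ct^{-p/4}$. The same holds for the adjoint, and the first bound in \eqref{free} follows.

In the free dynamics each pedestrian moves within unit time with probability at least $c$, and the difference between a red and a blue position is monotone. So the expected number of integer times spent in $\mathcal N$ is at most $CD$. Applying this also to the mirror image gives the second bound in \eqref{free}.

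We now return to the true dynamics. Call $[i,i+1]\subset[0,t]$ \emph{critical} if some red and blue have $x_{a'}-x_a=1$ at some time in it. On a regular path the critical intervals form $l\le n^2$ maximal runs, of total length at most $n^2(\ell+2)$. Each run starts and ends in $\mathcal N$, and nobody moves by more than $D$ columns during it. Let $H(\zeta,\zeta')=1$ if $\zeta,\zeta'\in\mathcal N$ and all their columns differ by at most $D$, and let $H=0$ otherwise. By the Markov property,
\begin{equation}\label{expansion}
\Prob_\xi(\text{regular up to time }t,\ \xi_t=\xi')\le\sum\big(q_{u_0}Hq_{u_1}\cdots Hq_{u_l}\big)(\xi,\xi').
\end{equation}
The sum runs over $l$, over the at most $\ell^C$ choices for the lengths of the runs, and over integers $u_i\ge0$ which add up to the remaining time.

Put $G=\sum_{u\ge0}q_u$. By \eqref{free}, the row sums of $GH$ and the column sums of $HG$ are at most $\ell^C$. If $t\ge\ell^2$, some $u_i$ is at least $ct$, and it is determined by the other lengths. We bound the entries of this $q_{u_i}$ by $Ct^{-n/2}$ and sum freely over the other $u$'s. What remains is a row sum of $(GH)^i$ times a column sum of $(HG)^{l-i}$. Hence \eqref{expansion} is at most $\ell^C(1+t)^{-n/2}$. For $t<\ell^2$ this bound is trivial. Finally we sum over all rows and over the columns of the other $n-k$ pedestrians, which are confined by (i).
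\end{proof}

\subsection{A priori estimates in the corridor}

\begin{proposition}\label{p:apriori}
Under \eqref{length} the following holds w.h.p.
\begin{enumerate}
\item[(i)] For every interval $I$ of columns, the vector of initial row counts in $I$ is $\e|I|z^0+O(\ell\sqrt{1+\e|I|})$.
\item[(ii)] The path is regular up to time $T$, and $|x_a(t)-x_a(0)-v_at|\le\Delta$ for all $a$ and $t\le T$.
\item[(iii)] In every interval of $T$ columns, the obstructed time during $[0,T]$ is at most $C\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Initial data and clocks.} Chernoff's bound gives (i), as well as (R2) up to time $T$. Let $t_c$ be the first integer time at which there is a cluster, and let $\bar t=\min\{t_c,T\}$. By Lemma \ref{l:move}, a given pedestrian waits throughout a given interval $[i,i+\ell/2]\subset[0,t_c]$ with probability at most $e^{-c\ell}$. So the path is w.h.p.\ regular up to time $\bar t$. Moreover, w.h.p.\ the initial configuration satisfies:
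\begin{enumerate}
\item[(A1)] no interval of $8\Gamma m\tau$ columns contains $m/2$ pedestrians;
\item[(A2)] no interval of $5T$ columns contains $m$ disjoint pairs of pedestrians, each pair at most $3\Delta$ columns apart.
\end{enumerate}
Indeed, the probabilities of failure are at most $CL(\e\tau)^{m/2}$ and $CL(\e^2T\Delta)^m$, where $\e\tau=\e^\sigma$ and $\e^2T\Delta\le\e^{1/4}$. Let $\mathcal G$ be the intersection of all these events.

\emph{Step 2: Groups.} At a time $s$, link two pedestrians if their columns differ by at most $7\Gamma\tau$, and call the components \emph{groups}. By (R2) nobody moves more than $3\Gamma\tau$ columns in time $2\tau$. Hence, on $\mathcal G$ and up to time $\min\{s+2\tau,\bar t\}$, each group evolves exactly as it would in isolation, and its path is regular.

Suppose that the displacement bound in (ii) holds at time $s$. A group with more than $m$ members would contain $m/2$ pedestrians of one color within $7\Gamma m\tau$ columns. They would have started within $8\Gamma m\tau$ columns, contrary to (A1). So Lemma \ref{l:group}(i) applies to every group on $[s,s+\tau]$. Since $(T/\tau)\ell^C\sqrt\tau\ll\Delta$, induction over $s=0,\tau,2\tau,\dots$ shows that on $\mathcal G$ the displacement bound holds up to time $\bar t$, and that all groups up to this time have at most $m$ members.

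\emph{Step 3: No cluster appears.} Fix an integer $t\le T$ and a column $x$, and put $s=\max\{t-\tau,0\}$. Suppose that $\mathcal G$ holds, that $t_c=t$, and that a cluster lies in $[x,x+4W^2)$ at time $t$. Its members belong to one group at time $s$. Each member $a$ started within $\Delta_t$ of $x-v_at$, where $\Delta_t=2\Delta$ if $t>\tau$ and $\Delta_t=\ell^C\sqrt{1+t}$ otherwise. The expected number of $2W$-tuples with such starting points is at most $(C\e\Delta_t)^{2W}$.

For each tuple we condition on the past at time $s$ and apply Lemma \ref{l:group}(ii) with $k=2W$. The probability of our event is thus at most
\[
\ell^C\e^{2W}\Big(\frac{\Delta_t^2}{1+t-s}\Big)^W\le\ell^C\e^{2W-5W\sigma}.
\]
Summing over $x$ and $t$ gives
\[
\Prob(\mathcal G,\ t_c\le T)\le\ell^CL\,\e^{2W-1-(5W+1)\sigma}\le\ell^C\e^{\delta-(5W+1)\sigma}\to0.
\]
This proves (ii).

\emph{Step 4: Obstructions.} Fix an interval $I$ of $T$ columns. An obstruction in $I$ involves three pedestrians. Two of them have the same color, so they started at most $3\Delta$ apart, within the concentric interval of $5T$ columns. In that interval choose a maximal collection of disjoint pairs at initial distance at most $3\Delta$, and mark their members. By (A2) fewer than $2m$ pedestrians are marked. By maximality every obstruction in $I$ involves one of them.

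Consider an isolated group of at most $m$ pedestrians. Suppose that it has an obstruction at a time in $[\tau,2\tau]$ up to which its path is regular. At the preceding integer time $t$, a red $a$, a blue $a'$ and a third member are within $C\ell$ columns of each other. For a given triple, Lemma \ref{l:group}(i) leaves at most $\ell^C\sqrt\tau$ values for $t$, because $a$ and $a'$ move in opposite directions. It then leaves at most $\ell^C\sqrt\tau$ values for $x_a(t)$. By Lemma \ref{l:group}(ii) with $k=3$, the probability is at most $\ell^C\tau\cdot\tau^{-3/2}$.

For $j\ge1$ let $E_j$ be the event that the group of some marked pedestrian at time $(j-1)\tau$ has at most $m$ members and, evolving in isolation, has such an obstruction in $[j\tau,(j+1)\tau]$. This event is determined at time $(j+1)\tau$. Given the past at time $(j-1)\tau$, its probability is at most $\ell^C\tau^{-1/2}$. If $m$ of the events $E_j$ with $j\le T/\tau$ occur, then $m/2$ of them have indices of equal parity. By successive conditioning, this has probability at most
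\[
2\big(\ell^C\tau^{-1/2}\,T/\tau\big)^{m/2}\le\e^{m/6}=o(1/L).
\]
So w.h.p., for every $I$, obstructions occur in at most $m$ of the periods $[j\tau,(j+1)\tau]$, $j\ge0$. In each period at most $2m\cdot m^2$ pairs are affected, each for a time at most $\ell$.
\end{proof}

\subsection{A Lyapunov functional}
We need a standard martingale bound. Take a predictable collection of facing pairs, with facing time $A(t)$. Let $M(t)$ be the compensated sum of bounded increments attached to their side-steps. Each pair side-steps at a bounded rate, so $\exp(\lambda M-C\lambda^2A)$ is a supermartingale for $|\lambda|\le1$. Consequently
\begin{equation}\label{mart}
\Prob\big(|M(t)|>\beta A(t)+u\ \text{for some }t\big)\le2e^{-c\beta u},\qquad 0<\beta\le1,\ u>0.
\end{equation}

Now let $\gamma_1>\gamma_2$. A pedestrian is \emph{misplaced} if it is red and in a row $j>j_*$, or blue and in a row $j\le j_*$. Every facing pair has exactly one misplaced member.

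Fix a starting time $s\in[0,T]$. Each pedestrian misplaced at time $s$ founds a \emph{family}. A pedestrian leaves its family when it ceases to be misplaced. A pedestrian that becomes misplaced by a side-step joins the family of its facing partner. We attribute each facing pair, and the side-steps of both partners, to the family of its misplaced member. Put $V=4W\Gamma$.

\begin{lemma}\label{l:family}
Assume \eqref{length} and $\gamma_1>\gamma_2$. For any deterministic $s\in[0,T]$ the following holds w.h.p.
\begin{enumerate}
\item[(i)] At each time $t\in[s,T]$, all members of a family are within $V(t-s)+\ell$ columns of the place where it was founded.
\item[(ii)] Let $I$ be any interval of columns, or the whole corridor, and let $n_I$ families be founded in $I$. Their facing time $A$ and their number of side-steps $S$ during $[s,T]$ satisfy
\[
A+S\le C\big(n_I+\ell+\ell|I|/T\big).
\]
In particular, each family has at most $C\ell$ side-steps.
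\end{enumerate}
\end{lemma}

\begin{proof}
The rightmost column ever reached by a family grows in unit steps. It can grow only through a step of a member in that column, or of that member's partner. This happens at rate at most $W\Gamma$. The same holds on the left, and (i) follows from Poisson tail bounds.

For (ii) put $\mu=(1-\kappa)/2$. Give a misplaced pedestrian the weight $1+\mu(k-1)$ if it needs $k\ge1$ side-steps to reach its own lane. Let $F$ be the total weight of the families founded in $I$. Consider one of their unobstructed pairs, in a row $j\le j_*$. Its contribution to the drift of $F$ is at most
\[
-(\gamma_1-\gamma_2)\mu\quad\text{if }j<j_*,\qquad
-\gamma_1+\gamma_2\mu+\gamma_2\le-\tfrac12(\gamma_1-\gamma_2)\quad\text{if }j=j_*.
\]
Rows $j>j_*$ are symmetric. An obstructed pair contributes at most $C$. Hence
\[
0\le F(T)\le Cn_I-cA+CA_{\rm ob}+M,
\]
where $A_{\rm ob}$ is the obstructed time of these families and $M$ is a martingale as in \eqref{mart}. By (i) and Proposition \ref{p:apriori}(iii), $A_{\rm ob}\le C\ell(1+|I|/T)$. Now \eqref{mart}, with a small constant $\beta$ and $u=\ell$, bounds $A$. Applied to the compensated number of side-steps, it gives $S\le CA+\ell$. Both estimates hold for all $I$ by a union bound.
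\end{proof}

\section{Main result}\label{s:main}

\begin{theorem}[Lanes and gridlock]\label{t:main}
Let $W\ge2$, $\alpha\ge0$, $\gamma_0=0$, $\gamma_1>\gamma_2\ge0$ and $\theta\in(0,1)$, and let $\e\to0$.
\begin{enumerate}
\item[(i)] Suppose that $\e^{-1-\delta}\le L\le\e^{-(2W-1)+\delta}$ for some $\delta\in(0,1]$. Let $T=\e^{-1-\sigma}$ with any $0<\sigma<\delta/(10W)$. Then
\[
\frac{Z(T)}{\e L}\to z^*\quad\text{in probability},
\]
where $z^*$ is the profile \eqref{profile}. If $\theta$ is not exceptional, then w.h.p.\ the configuration consists of two lanes at all times $t\ge T$: every red is in a row $j\le j_*$ and every blue in a row $j>j_*$.
\item[(ii)] Suppose that $L\e^{2W-1}\to\infty$. Then w.h.p.\ the configuration is a gridlock at all times $t\ge2/\e$.
\end{enumerate}
\end{theorem}

The exponent of $T$ cannot be lowered below $1$. For fixed $K$, a positive fraction of the misplaced pedestrians start with nobody else within $3K/\e$ columns, and they keep their row until time $K/\e$.

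We prove (i) in two stages. We first find a time at which most of the corridor is close to $z^*$, and then show that the remaining families die out.

\subsection{Approximate lanes}\label{s:cells}
Fix $\eta\in(0,1)$, take $\eta'$ from Lemma \ref{l:profile}(iii), and fix a large integer $K$. The constants $C,c$ below do not depend on $\eta$ or $K$. Put
\[
t_k=\e^{-1-k\sigma/K}\quad(0\le k\le K),\qquad w_k=\sqrt{t_kt_{k+1}}\quad(0\le k<K).
\]
Then $t_K=T$ and $t_k\ll w_k\ll t_{k+1}$, where the ratios are powers of $\e$. We work on the events of Proposition \ref{p:apriori} and of Lemma \ref{l:family} for $s=0,t_0,\dots,t_{K-1}$.

For each $k<K$, partition the columns into intervals of length between $w_k$ and $2w_k$, called \emph{$k$-cells}. For a $k$-cell $I$, let $z(I)$ be the vector of row counts in $I$ at time $t_k$, divided by $\e|I|$. The cell is \emph{sorted} if $|z(I)-z^*|\le\eta$.

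\begin{lemma}\label{l:cells}
If $K$ is large enough in terms of $\eta$, the following holds w.h.p. All cells satisfy $\operatorname{dist}(z(I),\mathcal C)\le\eta'$ and $|z(I)|\le C$. Moreover, for every interval $J$ with $|J|\ge T$, including the whole corridor, there is $k<K$ such that the unsorted $k$-cells meeting $J$ have total length at most $\eta|J|$.
\end{lemma}

\begin{proof}
Let $I$ be a $k$-cell, and let $Z_I(t)$ be the row counts of those pedestrians who start in $I$. We use the families founded at time $0$.

Up to time $t_k$, a facing pair with exactly one such member lies within $2t_k$ of an end of $I$. So it belongs to a family founded within $Ct_k$ of that end. By Lemma \ref{l:family} and Proposition \ref{p:apriori}(i), the facing time of these pairs is at most $C(\e t_k+\ell^2)=o(\e w_k)$. In the same way, the facing time of all pairs with at least one such member is at most $C\e w_k$. Their obstructed time is at most $C\ell$. Therefore
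\[
Z_I(t_k)=Z_I(0)+\sum_jA_je_j+M+o(\e w_k),
\]
where $A_j\ge0$ is the unobstructed facing time in row $j$ of the pairs with both members starting in $I$. By \eqref{mart} with $\beta=1/\ell$ and $u=\ell^2$, the martingale $M$ is $o(\e w_k)$ for all cells at once. Also $Z_I(0)=\e|I|z^0+o(\e w_k)$, and only $o(\e w_k)$ pedestrians enter or leave $I$ by time $t_k$. So $\operatorname{dist}(z(I),\mathcal C)=o(1)$ uniformly. Since $z(I)\ge0$, this also bounds $|z(I)|$. By Lemma \ref{l:profile}(iii), every unsorted cell has a row $j$ with $r_j(I)>\eta'$ and $b_j(I)>\eta'$.

Now fix $J$. The pedestrians who come within $T$ columns of $J$ during $[0,T]$ make at most $C\e|J|$ side-steps in that period, again by Lemma \ref{l:family}. So there is $k<K$ such that they make at most $C\e|J|/K$ side-steps during $[t_k,t_{k+1}]$.

Arrange the $k$-cells meeting $J$ in at most $C|J|/t_{k+1}$ blocks of consecutive cells, each block of length at most $t_{k+1}$. Take a red and a blue to its right, in the same block at time $t_k$. By Proposition \ref{p:apriori}(ii) they pass each other before time $t_{k+1}$. If they are in the same row at time $t_k$, one of them must side-step.

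Suppose that a block has $U$ unsorted cells. Then there are a row $j$ and $u\ge U/W$ cells with $r_j,b_j>\eta'$. Consider the reds of row $j$ in the first $\lfloor u/2\rfloor$ of these cells, and the blues of row $j$ in the last $\lfloor u/2\rfloor$. Either all these reds or all these blues side-step. The block therefore accounts for at least $(\frac U{2W}-1)\eta'\e w_k$ side-steps. Summing over the blocks, the total length of the unsorted cells is at most
\[
C|J|\Big(\frac1{K\eta'}+\frac{w_k}{t_{k+1}}\Big).
\]
This is at most $\eta|J|$ for large $K$ and small $\e$.
\end{proof}

Let $J$ and $k$ be as in Lemma \ref{l:cells}. At time $t_k$ the interval $J$ contains at most $C\eta\e|J|$ misplaced pedestrians. Lemma \ref{l:family} with $s=t_k$ then shows:
\begin{equation}\label{few}
\text{the families founded in $J$ at time $t_k$ have at most $C\eta\e|J|$ side-steps in $[t_k,T]$.}
\end{equation}
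If $J$ is the whole corridor, we get $|Z(t_k)-\e Lz^*|\le C\eta\e L$ and $|Z(T)-Z(t_k)|\le C\eta\e L$. Since $\eta$ is arbitrary, this proves the first assertion of Theorem \ref{t:main}(i).

\subsection{Perfect lanes}
Let $\theta$ be non-exceptional. By Lemma \ref{l:profile}(ii) there is $c_0>0$ with $r_j^*\ge2c_0$ for $j\le j_*$ and $b_j^*\ge2c_0$ for $j>j_*$. Take $\eta<c_0$. Suppose that at time $T$ there is a misplaced pedestrian, in column $x_0$ say. We derive a contradiction for small $\eta$.

Let $J$ and $J'$ be the intervals of radius $3VT$ and $(V+4)T$ around $x_0$. Choose $k$ for $J$ by Lemma \ref{l:cells}, and use the families founded at time $t_k$. Call a $k$-cell \emph{solid} if at time $t_k$ it contains, in every row, a pedestrian who is not misplaced and makes no side-step during $[t_k,T]$.

A sorted cell which is not solid accounts for at least $c_0\e w_k$ side-steps. For cells inside $J'$, all these side-steps belong to families founded in $J$, by Lemma \ref{l:family}(i). So \eqref{few} and Lemma \ref{l:cells} give:
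\begin{equation}\label{solid}
\text{the non-solid cells inside $J'$ have total length at most $C\eta T$.}
\end{equation}

The side-steps of the family of our misplaced pedestrian divide $[t_k,T]$ into at most $C\ell$ periods. We trace its ancestry backwards. At each side-step we keep the current pedestrian if it was misplaced just before, and otherwise we pass to its facing partner. In each period this selects a misplaced pedestrian who stays in one row. Let $X(t)$ be the column of the selected pedestrian, and let $\phi(t)$ be the time in $[t_k,t]$ during which it is red. By symmetry between the colors we may assume $\phi(T)\ge T/3$. Proposition \ref{p:apriori}(ii) gives
\[
X(t)+(t-t_k)=X(t_k)+2\phi(t)+O(\ell\Delta).
\]
A blue who is in column $y$ at time $t_k$ is in column $y-(t-t_k)+O(\Delta)$ at time $t$. Hence, during a red period $[s,s']$, the selected pedestrian passes every blue with
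\begin{equation}\label{swept}
X(t_k)+2\phi(s)+C\ell\Delta<y<X(t_k)+2\phi(s')-C\ell\Delta.
\end{equation}
It stays in a row $j>j_*$, so it cannot pass a blue who also stays in row $j$. Thus the interval \eqref{swept} contains no solid cell.

The intervals \eqref{swept} for different red periods are disjoint and lie in $J'$. The cells contained in them have total length at least
\[
2\phi(T)-C\ell(\ell\Delta+w_k)\ge T/2.
\]
For small $\eta$ this contradicts \eqref{solid}. So w.h.p.\ nobody is misplaced at time $T$. Since two lanes persist, Theorem \ref{t:main}(i) is proved. \qed

\subsection{Gridlock}
We prove Theorem \ref{t:main}(ii). Put $t=1/\e$, and consider the segment of columns $|x|\le(2+6\Gamma)t$. Call its initial state \emph{admissible} if every row contains exactly one red in $[-2t,0)$, exactly one blue in $(0,2t]$, and nobody else. Each admissible state has probability at least $c\e^{2W}$.

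Let these $2W$ pedestrians evolve in isolation. Until a facing pair forms, they agree with the independent Poisson walks driven by their clocks of rate $1$. Let $S_x$ be the state with all reds in column $x$ and all blues in column $x+2$. If the walks reach $S_x$, no facing pair has formed before.

Let $|x|\le t/4$ and $t/2\le u\le t$. Summed over the admissible starting columns of one walk, the probability that it is at its place in $S_x$ at time $u$ tends to one, uniformly in $x$ and $u$. Hence
\[
\int_{t/2}^t\sum_{|x|\le t/4}\Prob(\text{admissible start, walks in $S_x$ at time }u)\,\mathrm du\ge c\,\e^{2W}t^2.
\]
Every jump reduces the distance between the two walks in its row. So the walks visit $\bigcup_xS_x$ at most once, and stay there for an exponential time of mean $1/(2W)$. It follows that, with probability at least $c\e^{2W-2}$, the start is admissible and some $S_x$ is reached by time $t$. From there, with probability at least $c$, the next $W$ moves take place within unit time and are one forward step of each red. This creates a gridlock, and the pedestrians have stayed in $[-2t,2t]$.

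Choose $\min\{c\e L,\e^{-2W}\}$ disjoint translates of the segment. The corresponding events are independent, and the sum of their probabilities is at least $c\min\{L\e^{2W-1},\e^{-2}\}\to\infty$. So w.h.p.\ one of them occurs. By Poisson tail bounds, the probability that an outside pedestrian comes within two columns of the central part $[-2t,2t]$ of any of these segments by time $2t$ is at most $C\e^{-2W}e^{-ct}\to0$. Hence the gridlock also forms in the full system. \qed

\subsection{Long corridors and lateral diffusion}
Above the threshold the lanes still form, but they are metastable. The following statement is uniform in $L$, so one may let $L\to\infty$ at fixed density before letting $\e\to0$.

\begin{corollary}\label{c:long}
Let $\gamma_1>\gamma_2\ge0$, $\delta\in(0,1]$, $0<\sigma<\delta/(20W)$ and $T=\e^{-1-\sigma}$. Let $L\ge\e^{-1-\delta}$ be arbitrary.
\begin{enumerate}
\item[(i)] If $0\le\gamma_0\le\e^{1+\delta}$, then $Z(T)/(\e L)\to z^*$ in probability.
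\item[(ii)] Let $\gamma_0=0$, let $\theta$ be non-exceptional, and put $T_*=\e^{-(2W-1)+\delta}$. Then w.h.p.\ a given interval of at most $T_*$ columns contains no misplaced pedestrian at any time in $[T,T_*]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Here we attach the clocks to the sites. Suppose that two systems share their initial data and clocks on an interval of columns. Disagreement enters from the ends by boundedly many columns at a time, and at a bounded rate. So there is $V'$ such that, with probability at least $1-e^{-ct}$, the systems agree up to time $t$ at distance more than $V't$ from the ends.

For (ii) put $L'=\e^{-(2W-1)+\delta/2}$. If $L\le L'$, apply Theorem \ref{t:main}(i) with $\delta/2$. Otherwise apply it to the periodic corridor formed by the $L'$ columns centered at the given interval, and use $L'\gg T_*$.

For (i), cut the corridor into segments of length $L'\in[\e^{-1-\delta/2},2\e^{-1-\delta/2}]$. Compare each segment with the periodic corridor of length $L'$ with $\gamma_0=0$. By translation invariance, each column has expected occupation $\e W$ at all times in both systems. So the expected number of $\gamma_0$-steps in the segment up to time $T$ is at most $2\gamma_0T\e WL'=o(1)$. The expected number of pedestrians within $V'T$ of its ends is $o(\e L')$. By Theorem \ref{t:main}(i), the row counts of the segment at time $T$, divided by $\e L'$, converge to $z^*$ in probability. They are nonnegative and their sum has expectation $W$, so they converge in $L^1$ as well. Averaging over the segments proves (i).
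\end{proof}

\section{Side-stepping without a preferred side}\label{s:sym}

For $\gamma_1=\gamma_2$, the simulation in Example I of \cite{BHRW} returns to the uniform state. The particle system also stays mixed on the time scale $T$. Later, however, fluctuations produce lanes.

\begin{theorem}\label{t:sym}
Let $\gamma_0=0$ and $\gamma_1=\gamma_2>0$, and assume \eqref{length}.
\begin{enumerate}
\item[(i)] With $T$ as in Theorem \ref{t:main}, in probability and uniformly for $t\le T$,
\[
\frac1{\e L}\sum_j\min\{R_j(t),B_j(t)\}\to W\min\{\theta,1-\theta\}.
\]
This is the same limit as at time $0$.
\item[(ii)] If in addition $L\le\e^{-7/6}$, then w.h.p.\ the configuration consists of lanes at all times $t\ge\ell\e^2L^3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Unobstructed pairs give no drift to $R_j-B_j$. By Proposition \ref{p:apriori}, the total obstructed time up to time $T$ is at most $C\ell L/T=o(\e L)$. Each red meets at most $C\e T$ blues, so the total facing time is at most $C\ell\e^{-\sigma}\e L$. Now \eqref{mart} with $\beta=\ell^{-2}\e^\sigma$ and $u=\ell/\beta$ shows that $R_j-B_j=(2\theta-1+o(1))\e L$ throughout $[0,T]$. The claim follows from $2\min\{R_j,B_j\}=R_j+B_j-|R_j-B_j|$.

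(ii) Put $n=\e L\le L^{1/7}$ and $T'=\ell n^2L$. W.h.p.\ there are $N\le2Wn$ pedestrians, any two of them start at least $L/(\ell n^2)$ columns apart, and (R2) holds up to time $T'$. Let $t'$ be the minimum of $T'$ and the first time at which two pedestrians of equal color are at most two columns apart. Before $t'$ no pair is obstructed, and everybody follows the clock of rate $1$ except while facing.

Consider $\Phi=\sum_j(R_j-B_j)^2$. A red step from row $j$ to row $j'$ changes $\Phi$ by
\[
2+2\big((R_{j'}-B_{j'})-(R_j-B_j)\big).
\]
The corresponding blue step has the same rate, and changes $\Phi$ by the same expression with the opposite sign in front of the bracket. So, if $S$ counts the side-steps, $\Phi-2S$ is a martingale up to time $t'$. Given the initial state, $\mathbb E\,S(t')\le N^2/2$. A facing pair side-steps at rate at least $2\gamma_1$ and loses forward steps at rate $2$. Hence w.h.p.\ both the number of side-steps and the number of lost forward steps before $t'$ are at most $\sqrt\ell\,n^2$.

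Up to time $t'$ we then have
\[
|x_a(t)-x_a(0)-v_at|\le\ell\sqrt{1+T'}+\sqrt\ell\,n^2=o\big(L/(\ell n^2)\big),
\]
because $n^3\le L^{3/7}$. Therefore $t'=T'$. Divide $[0,T']$ into $\ell n^2$ periods of length $L$. One of them contains no side-step. During this period every red passes every blue, so no row contains both colors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBS} G.~Amir, C.~Bahadoran, O.~Busani and E.~Saada, Invariant measures for multilane exclusion process, arXiv:2105.12974.

\bibitem{AHM} O.~Angel, A.~E. Holroyd and J.~B. Martin, The jammed phase of the Biham--Middleton--Levine traffic model, \emph{Electron. Commun. Probab.} 10 (2005), 167--178.

\bibitem{AB} T.~D. Austin and I.~Benjamini, For what number of cars must self organization occur in the Biham--Middleton--Levine traffic model from any possible starting configuration?, arXiv:math/0607759.

\bibitem{BBR} K.~A. Bacik, B.~S. Bacik and T.~Rogers, Lane nucleation in complex active flows, \emph{Science} 379 (2023), 923--928.

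\bibitem{BHRW} M.~Burger, S.~Hittmeir, H.~Ranetbauer and M.-T. Wolfram, Lane formation by side-stepping, \emph{SIAM J. Math. Anal.} 48 (2016), 981--1005.

\bibitem{BKSZ} C.~Burstedde, K.~Klauck, A.~Schadschneider and J.~Zittartz, Simulation of pedestrian dynamics using a two-dimensional cellular automaton, \emph{Physica A} 295 (2001), 507--525.

\bibitem{CM} E.~N.~M. Cirillo and A.~Muntean, Anticipation decides on lane formation in pedestrian counterflow -- a simulation study, arXiv:2002.06548.

\bibitem{DHL} J.~Dzubiella, G.~P. Hoffmann and H.~L\"owen, Lane formation in colloidal mixtures driven by an external field, \emph{Phys. Rev. E} 65 (2002), 021402.

\bibitem{Fr} D.~A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

\bibitem{HM} D.~Helbing and P.~Moln\'ar, Social force model for pedestrian dynamics, \emph{Phys. Rev. E} 51 (1995), 4282--4286.

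\bibitem{HRSW} S.~Hittmeir, H.~Ranetbauer, C.~Schmeiser and M.-T. Wolfram, Derivation and analysis of continuum models for crossing pedestrian traffic, arXiv:1612.07582.

\bibitem{KGW} K.~Klymko, P.~L. Geissler and S.~Whitelam, Microscopic origin and macroscopic implications of lane formation in mixtures of oppositely driven particles, \emph{Phys. Rev. E} 94 (2016), 022608.

\bibitem{MIN} M.~Muramatsu, T.~Irie and T.~Nagatani, Jamming transition in pedestrian counter flow, \emph{Physica A} 267 (1999), 487--498.

\bibitem{Na} J.~Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{NS} S.~Nowak and A.~Schadschneider, Quantitative analysis of pedestrian counterflow in a cellular automaton model, \emph{Phys. Rev. E} 85 (2012), 066128.

\bibitem{Oh} H.~Ohta, Lane formation in a lattice model for oppositely driven binary particles, arXiv:1205.0709.

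\bibitem{SHZ} B.~Schmittmann, K.~Hwang and R.~K.~P. Zia, Onset of spatial structures in biased diffusion of two species, \emph{Europhys. Lett.} 19 (1992), 19--25.

\bibitem{Sp} F.~Spitzer, Interaction of Markov processes, \emph{Adv. Math.} 5 (1970), 246--290.

\bibitem{Ta} L.~Tartar, Compensated compactness and applications to partial differential equations, in \emph{Nonlinear Analysis and Mechanics: Heriot-Watt Symposium IV}, Pitman, 1979, 136--212.

\end{thebibliography}

\end{document}
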